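\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\hk}[1]{|\!|\!| #1|\!|\!|}

\title[Generalized polynomials along primes]{Multiple recurrence and convergence for generalized polynomials along primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

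\begin{document}

\begin{abstract}
We prove that multiple ergodic averages along the primes converge in $L^2$ for arbitrary generalized polynomial iterates, in any number of variables, whenever the transformations generate a virtually nilpotent group. For nilpotent groups we prove multiple recurrence along $\PP-1$ and $\PP+1$ for a class of iterates that includes all admissible generalized polynomials. For a single transformation we show that nilfactors are characteristic, and we give a necessary and sufficient condition for recurrence: a family of generalized polynomials is recurrent for a positive proportion of primes in all systems exactly when it is so for open sets in nilsystems.
\end{abstract}

\maketitle

\section{Statement of Results}
\subsection{Introduction}
Let $(X,\mathcal X,\mu)$ be a probability space. All transformations of $X$ in this paper are invertible and measure preserving. We identify $T$ with the operator $Tf=f\circ T$, and products of transformations are understood as products of operators.

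The \emph{generalized polynomials} on $\Z^D$ form the smallest class of real functions that contains the polynomials and is closed under sums, products and the integer part $\fl{\cdot}$. Examples are $n\fl{\sqrt2 n}$ and $\fl{\sqrt3 n\fl{\sqrt 2n^2}}$. Given transformations $T_1,\dots,T_\ell$, not necessarily distinct, and integer-valued generalized polynomials $q_{ij}$ on $\Z^D$, we put
\begin{equation}\label{gi}
g_i(n)=T_1^{q_{i1}(n)}\cdots T_\ell^{q_{i\ell}(n)},\qquad 1\le i\le k.
\end{equation}
We study the multiple averages formed with these iterates when the coordinates of $n$ run through the set $\PP$ of primes. Write $[N]=\{1,\dots,N\}$ and $\pi(N)=|\PP\cap[N]|$.

\begin{thm}\label{conv}
Suppose that $T_1,\dots,T_\ell$ generate a virtually nilpotent group. For any integer-valued generalized polynomials $q_{ij}$ on $\Z^D$ and any $f_1,\dots,f_k\in L^\infty(\mu)$, the averages
\[
\frac1{\pi(N)^D}\sum_{p\in(\PP\cap[N])^D}g_1(p)f_1\cdot\ldots\cdot g_k(p)f_k
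\]
converge in $L^2(\mu)$ as $N\to\infty$.
\end{thm}

For ordinary polynomials, convergence along primes was obtained by Frantzikinakis, Host and Kra \cite{FHK1,FHK2} and by Wooley and Ziegler \cite{WZ}; for commuting transformations it relies on Walsh's theorem \cite{W}. Sun \cite{Sun} raised the question for generalized polynomials, and settled it for one transformation and the iterates $i\fl{\alpha p}$ or $\fl{i\alpha p}$. Koutsogiannis \cite{K} treated commuting transformations and integer parts of real polynomials, and Koutsogiannis and Tsinas \cite{KT} treated integer parts of Hardy field functions. These results do not allow nested integer parts or products such as $p\fl{\alpha p}$. Such iterates were handled along primes for single averages by Bergelson, H\aa land Knutson and Son \cite{BHS}. Very recently Liu \cite{Liu} proved the analogue of Theorem \ref{conv} along all integers, for $D=1$.

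Recurrence requires a hypothesis on the iterates, as the example $q(n)=2n+1$ shows.

\begin{defn}\label{centered}
A finite family of integer-valued generalized polynomials on $\Z^D$ is \emph{centered} if there is $d$ such that for every $J\in\N$ the following set $E_J$ has positive density. It consists of those $m\in\Z^D$ for which, for each $q$ in the family, the numbers $0,q(m),q(2m),\dots,q(Jm)$ are the values at $0,1,\dots,J$ of a polynomial of degree at most $d$.
\end{defn}

Sun's families are centered with $d=1$, since $E_J$ contains every $m$ with $\{m\alpha\}<1/(kJ)$. The \emph{admissible} generalized polynomials (see \cite{BHM,Mc,ZK}) form the smallest class that contains the coordinate functions and is closed under sums, under multiplication by arbitrary integer-valued generalized polynomials, and under
\[
(q_1,\dots,q_r)\mapsto\fl{c_1q_1+\dots+c_rq_r+\kappa},\qquad c_i\in\R,\quad 0<\kappa<1.
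\]
Every finite family of admissible generalized polynomials is centered (Lemma \ref{adm}).

\begin{thm}\label{rec}
Suppose that $T_1,\dots,T_\ell$ generate a nilpotent group and that the family $\{q_{ij}\}$ is centered. Let $\mathcal P$ be $\PP-1$ or $\PP+1$. If $\mu(A)>0$, then
\[
\lim_{N\to\infty}\frac1{\pi(N)^D}\sum_{n\in(\mathcal P\cap[N])^D}\int\one_A\cdot g_1(n)\one_A\cdot\ldots\cdot g_k(n)\one_A\,d\mu>0 .
\]
\end{thm}

The Furstenberg Correspondence Principle turns this into a combinatorial statement.

\begin{cor}
Let $\mathbf q_1,\dots,\mathbf q_k\colon\Z\to\Z^\ell$ have admissible coordinates, and let $E\subset\Z^\ell$ have positive upper Banach density. For a set of primes $p$ of positive lower relative density, $E$ contains a pattern $\{m,m+\mathbf q_1(p-1),\dots,m+\mathbf q_k(p-1)\}$. The same holds with $p+1$.
\end{cor}

Theorem \ref{rec} contains the recurrence theorems along shifted primes for polynomials \cite{WZ,BLZ,FHK2}, for $i\fl{\alpha n}$ and $\fl{i\alpha n}$ \cite{Sun}, and for closest integers to real polynomials \cite{K}. Along all integers, recurrence for admissible iterates is due to McCutcheon \cite{Mc} for commuting transformations and to Zorin-Kranich \cite{ZK} for nilpotent groups.

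For one transformation, which is the setting of \cite{Sun}, we can say more. Let $\cZ$ be the join of the Host--Kra factors of an ergodic system (see Section \ref{HKsec}).

\begin{thm}\label{char}
Let $q_1,\dots,q_k$ be integer-valued generalized polynomials on $\Z$. Suppose that none of the $q_i$, and none of the $q_i-q_j$ with $i\ne j$, is constant on a set of positive density. If $T$ is ergodic and $f_1,\dots,f_k\in L^\infty(\mu)$, then
\[
\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\in\PP\cap[N]}T^{q_1(p)}f_1\cdot\ldots\cdot T^{q_k(p)}f_k
\]
does not change when each $f_i$ is replaced by $\E(f_i|\cZ)$. In particular, it equals $\prod_i\int f_i\,d\mu$ if $T$ is weakly mixing.
\end{thm}

\begin{thm}\label{crit}
For arbitrary integer-valued generalized polynomials $q_1,\dots,q_k$ on $\Z$, the following are equivalent. Here ``many primes'' means a set of primes of positive upper relative density.
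\begin{enumerate}
\item For every system $(X,\mathcal X,\mu,T)$ and every $A$ with $\mu(A)>0$,
\[
\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\in\PP\cap[N]}\mu(A\cap T^{-q_1(p)}A\cap\dots\cap T^{-q_k(p)}A)>0.
\]
\item Every subset of $\Z$ of positive upper Banach density contains, for many primes $p$, a pattern $\{m,m+q_1(p),\dots,m+q_k(p)\}$.
\item Every finite coloring of $\Z$ has, for many primes $p$, a monochromatic pattern of this form.
\item For every nilsystem $(Y,\tau)$ and every nonempty open $U\subset Y$, the set $U\cap\tau^{-q_1(p)}U\cap\dots\cap\tau^{-q_k(p)}U$ is nonempty for many primes $p$.
\end{enumerate}
\end{thm}

The proofs also give Theorems \ref{char} and \ref{crit} with $\N$ in place of $\PP$, and to our knowledge these versions are new as well. For ordinary polynomials along $\N$, the corresponding results are due to Bergelson \cite{B}, Host and Kra \cite{HKp}, Leibman \cite{L3}, and Bergelson, Leibman and Lesigne \cite{BLL}. Bergelson and McCutcheon \cite{BM} proved a weak mixing theorem for generalized polynomials along idempotent ultrafilters.

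\begin{rem}
We do not obtain a necessary and sufficient condition for several commuting transformations; Theorem \ref{rec} gives only a sufficient one. Along $\N$, such an extension of Theorem \ref{crit} would contain the conjecture of \cite{BLL} on jointly intersective polynomials. That conjecture is open even for three equal polynomials; see Frantzikinakis and Sclosa \cite{FS}, who prove the pairwise independent case.
\end{rem}

\subsection{Strategy and Organization}
As in \cite{FHK2}, we compare averages along primes with averages along progressions. Sun made the differences of $\fl{\alpha n}$ constant by confining $\{\alpha n\}$ to a short interval. More generally, a generalized polynomial is locally polynomial on each cell of a finite partition, as observed by Tointon \cite{To}. Liu \cite{Liu} combined this with Walsh's reduction to obtain convergence along $\N$ and a seminorm estimate for bounded weights. We use the same combination to bound averages with unbounded weights by Gowers norms, and we remove the cutoffs to the cells by approximating them with nilsequences.

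Two further arguments are needed for a single transformation. The first is a dichotomy between the linear and the curved part of a generalized polynomial, which keeps one function isolated during the reduction. The second uses a theorem of Mozes and Shah to pass from open sets to measurable sets in a nilsystem.

Section 2 contains background, and Section 3 the estimate for the von Mangoldt function. Theorems \ref{conv} and \ref{rec} are proved in Section 4, and Theorems \ref{char} and \ref{crit} in Section 5. Section 6 gives two applications.

\section{Background}
\subsection{Notation}
The symbol $\E_{n\in B}$ denotes the average over a finite set $B$, and $\{x\}=x-\fl x$. For $S\subset\Z^D$ and $m\in\Z^D$ we put
\[
S_m=S\cap(S-m),\qquad \partial_mu(n)=u(n+m)-u(n),\qquad \Delta_mv(n)=v(n)\overline{v(n+m)}.
\]
For $h=(h_1,\dots,h_s)\in(\Z^D)^s$ and $\omega\in\{0,1\}^s$, let $\omega\cdot h=\sum\omega_ih_i$ and $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$. The density of $S$ is $\dens(S)=\lim_N\E_{n\in[N]^D}\one_S(n)$. We write $a\ll b$ for $a\le Cb$ with a constant $C$.

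\subsection{Gowers norms}
For $v\colon\Z^D\to\mathbb C$ supported in $[N]^D$, define
\[
\|v\|_{U^s}^{2^s}=N^{-D(s+1)}\sum_{n\in\Z^D}\sum_{h\in(\Z^D)^s}\Delta_hv(n).
\]
The dependence on $N$ is left implicit. Up to a constant factor this is the usual Gowers norm in $(\Z/2N\Z)^D$. We use the triangle inequality, the Gowers--Cauchy--Schwarz inequality, and the following consequence of the definition and H\"older's inequality:
\begin{equation}\label{holder}
N^{-Ds}\sum_{h\in(\Z^D)^s}\|\Delta_hv\|_{U^l}\ll_{D,s}\|v\|_{U^{s+l}}^{2^s}.
\end{equation}

\subsection{Nilsequences and generalized polynomials}
A \emph{nilmanifold} is a quotient $Y=H/\Gamma$ of a nilpotent Lie group by a discrete cocompact subgroup. It carries the Haar measure $m_Y$. A homomorphism $n\mapsto\tau^n$ from $\Z^D$ to $H$ acts on $Y$ by translations, and for $D=1$ we call $(Y,\tau)$ a \emph{nilsystem}. A \emph{basic nilsequence} is a sequence $F(\tau^ny)$ with $F\in C(Y)$ and $y\in Y$.

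Every orbit closure of such an action is minimal and uniquely ergodic, and an action that is ergodic for $m_Y$ is minimal \cite{L2}. In particular, basic nilsequences have convergent averages.

Call $S\subset\Z^D$ a \emph{GP set} if $\one_S$ is a generalized polynomial. The GP sets form a translation invariant Boolean algebra. If $u$ is a bounded generalized polynomial and $I$ is an interval, possibly a point, then $\{u\in I\}$ is a GP set, because $\one_{\{u\ge c\}}=1+\fl{(u-c)/K}$ for large $K$. If $q$ is an integer-valued generalized polynomial, then $\{q=c\}$ and $\{q\equiv c\bmod M\}$ are GP sets, since they are given by $\{\sqrt2(q-c)\}=0$ and $\{(q-c)/M\}=0$.

\begin{thm}[Bergelson and Leibman {\cite[Theorem A]{BL}}]\label{BLthm}
Every bounded generalized polynomial on $\Z^D$ has the form $\Phi(\tau^ny)$, where $\tau$ is an ergodic action by translations on a nilmanifold $Y$, $y\in Y$, and $\Phi\colon Y\to\R$ is piecewise polynomial.
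\end{thm}

We need only two properties of a piecewise polynomial $\Phi$. The preimage of each interval has a boundary of measure zero, and only finitely many level sets have positive measure.

\begin{lem}\label{gp}
Let $S$ be a GP set and $u$ a bounded generalized polynomial.
\begin{enumerate}
\item The density of $S$ exists, uniformly over translates of $[N]^D$. The relative density of $S$ in $W\Z^D$ takes only finitely many values as $W$ varies.
\item For each $\varepsilon>0$ there are basic nilsequences $0\le\psi^-\le\one_S\le\psi^+$, coming from the same orbit, such that $\psi^+-\psi^-$ has mean at most $\varepsilon$ on every coset of every $W\Z^D$.
\item There is a probability measure $\rho$ on $\R$ with finitely many atoms such that $\dens\{u\in I\}=\rho(I)$ for every interval $I$.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{BLthm}, $\one_S(n)=\one_B(\tau^ny)$ with $m_Y(\partial B)=0$. Under $W\Z^D$ the minimal space $Y$ splits into finitely many disjoint minimal sets. These are open and closed, so they are unions of connected components, and each is uniquely ergodic for the normalized restriction of $m_Y$. Thus along any coset the orbit equidistributes in one of finitely many unions of components. Approximating $\one_B$ from both sides by continuous functions gives (1) and (2). For (3), represent $u$ by Theorem \ref{BLthm} and take $\rho=\Phi_*m_Y$.
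\end{proof}

\subsection{Host--Kra factors and the van der Corput Lemma}\label{HKsec}
For an ergodic transformation $T$, the seminorms of \cite{HK} are given by
\[
\hk f_1=\Bigl|\int f\,d\mu\Bigr|,\qquad \hk f_{s+1}^{2^{s+1}}=\lim_{M\to\infty}\E_{|c|\le M}\hk{f\cdot T^c\bar f}_s^{2^s}.
\]
Host and Kra proved that there are increasing factors $\cZ_s$, each an inverse limit of nilsystems, such that $\hk f_{s+1}=0$ if and only if $\E(f|\cZ_s)=0$. We put $\cZ=\bigvee_s\cZ_s$. This factor is trivial when $T$ is weakly mixing.

For a bounded sequence $(x_n)$ in a Hilbert space, the van der Corput Lemma (see \cite{B}) gives
\begin{equation}\label{vdc}
\limsup_{N\to\infty}\|\E_{n\in[N]}x_n\|^2\ll\limsup_{M\to\infty}\E_{|m|\le M}\limsup_{N\to\infty}|\E_{n\in[N]}\langle x_n,x_{n+m}\rangle| .
\end{equation}

\section{Estimation of the Modified von Mangoldt Function}
Let $\Lambda'(n)=\one_\PP(n)\log n$, let $W=\prod_{p<w}p$, and let $\phi$ be Euler's function. The letter $b$ ranges over the vectors in $[W]^D$ whose coordinates are coprime to $W$. Put
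\[
\Lambda_{w,b}(n)=\prod_{i=1}^D\frac{\phi(W)}W\Lambda'(Wn_i+b_i),\qquad v_{w,b}=(\Lambda_{w,b}-1)\one_{[N]^D}.
\]
We call a nonnegative quantity \emph{negligible} if $\lim_{w\to\infty}\limsup_{N\to\infty}\max_b$ of it is zero.

\begin{thm}[Green, Tao and Ziegler \cite{GT1,GT2,GTZ}]\label{GT}
For every $s$, $\|v_{w,b}\|_{U^s}$ is negligible.
\end{thm}

For $D=1$ this is the form of \cite[Theorem 7.2]{GT1} used in \cite{FHK2}. The general case follows by telescoping, since the norm of a tensor product is the product of the norms.

We need a twisted version, which is a variant of \cite[Proposition 3.2]{Sun}. We deduce it from the following lemma, whose proof follows \cite[Section 11]{GT1}.

\begin{lem}\label{anti}
Let $Y$ be an $l$-step nilmanifold, $F\in C(Y)$ and $\varepsilon>0$. There is $C$ such that for every action $\tau$ by translations, every $y\in Y$, every $N$ and every $v$ supported in $[N]^D$,
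\[
|\E_{n\in[N]^D}v(n)F(\tau^ny)|\le\varepsilon\,\E_{n\in[N]^D}|v(n)|+C\|v\|_{U^{l+1}}.
\]
\end{lem}
\begin{proof}
The parallelepipeds of dimension $l+1$ form a compact subset of $Y^{\{0,1\}^{l+1}}$. It contains every point $(\tau^{n+\omega\cdot h}y)_\omega$, and on it the vertex $\omega=0$ is a continuous function of the other vertices (see \cite[Chapter 12]{HKb} and \cite[Proposition 11.5]{GT1}). By the Stone--Weierstrass theorem there are finitely many $F_{j,\omega}\in C(Y)$ such that, for all $\tau,y,n,h$,
\[
\Bigl|F(\tau^ny)-\sum_j\prod_{\omega\ne0}F_{j,\omega}(\tau^{n+\omega\cdot h}y)\Bigr|\le\varepsilon .
\]
For each $n\in[N]^D$, average this over the $N^{D(l+1)}$ tuples $h$ with $n+h_i\in[N]^D$ for all $i$. These conditions are cutoffs at $l+1$ of the nonzero vertices, and they confine all the vertices to a box of side $O_l(N)$. Now multiply by $v(n)$, average over $n$, and apply the Gowers--Cauchy--Schwarz inequality.
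\end{proof}

\begin{prop}\label{twist}
For every basic nilsequence $\psi$ on $\Z^D$ and every $s$, the norm $\|v_{w,b}(n)\psi(Wn+b)\|_{U^s}$ is negligible.
\end{prop}
\begin{proof}
Let $\psi(n)=F(\tau^ny)$ on an $l$-step nilmanifold $Y$. Write $v=v_{w,b}$ and $\tilde\psi(n)=\psi(Wn+b)$. For $h\in(\Z^D)^s$, the sequence $\Delta_h\tilde\psi$ is a basic nilsequence on $Y^{2^s}$. Its defining function is a tensor product of copies of $F$ and $\bar F$, which does not depend on $h$, $W$ or $b$. Apply Lemma \ref{anti} to $\Delta_hv$, sum over $h$, and use \eqref{holder}. This gives
\[
\|v\tilde\psi\|_{U^s}^{2^s}\le\varepsilon\,\bigl\||v|\bigr\|_{U^s}^{2^s}+C_\varepsilon\|v\|_{U^{s+l+1}}^{2^s}.
\]
Since $|v|\le v+2\cdot\one_{[N]^D}$, we have $\||v|\|_{U^s}\le\|v\|_{U^s}+2$. Apply Theorem \ref{GT} and let $\varepsilon\to0$.
\end{proof}

\section{Convergence and Recurrence along Shifted Primes}
\subsection{Locally polynomial families}
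Let $u$ be a function from $S\subset\Z^D$ to a commutative ring. For $d<0$, we write $\deg_Su\le d$ if $u=0$ on $S$. For $d\ge0$, we write $\deg_Su\le d$ if $\deg_{S_m}\partial_mu\le d-1$ for all $m$. Equivalently, the alternating sum of $u$ vanishes on each cube $(n+\omega\cdot h)_{\omega\in\{0,1\}^{d+1}}$ contained in $S$.

Degree bounds are preserved by sums, restrictions and affine changes of variable. They add under products, by induction and the identity
\[
\partial_m(uv)(n)=\partial_mu(n)\,v(n+m)+u(n)\,\partial_mv(n).
\]

\begin{lem}[cf.\ {\cite[Proposition 3.3]{To}, \cite[Lemma 2.1]{Liu}}]\label{cells}
Given finitely many generalized polynomials, there are $d\ge1$ and a finite partition of $\Z^D$ into GP sets on each of which all of them have degree at most $d$.
\end{lem}
\begin{proof}
We follow the construction of the generalized polynomials. Only the integer part needs attention. Suppose $\deg_Su\le d$, and split $S$ according to the interval $[i2^{-d},(i+1)2^{-d})$ that contains $\{u\}$. On a cube of dimension $d+1$ inside one piece, the alternating sum of $\fl u$ equals that of $-\{u\}$. It is an integer of absolute value less than $1$, so it vanishes.
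\end{proof}

Fix $r\ge2$ and $d\ge1$, and put $t=(r-1)d+1$. Let $R$ be a commutative ring, and let $UT_r(R)$ be the group of upper unitriangular $r\times r$ matrices. For $j\ge0$, let $\mathcal I_j(S)$ consist of the strictly upper triangular matrix functions on $S$ whose $(i,i')$ entry has degree at most $(i'-i)d-j$ on $S$.

Since $\mathcal I_j\mathcal I_{j'}\subset\mathcal I_{j+j'}$, the sets $P_j(S)=1+\mathcal I_j(S)$ form a decreasing sequence of groups, and $P_t(S)=\{1\}$. Moreover,
\begin{equation}\label{deriv}
u\in P_j(S)\quad\Longrightarrow\quad u(n)^{-1}u(n+m)=1+u(n)^{-1}\partial_mu(n)\in P_{j+1}(S_m).
\end{equation}

We use the reduction of Walsh \cite{W}, in a local form as in \cite{Liu}, and keep track of it with labels. A \emph{type} is a finite set $\cL\subset(\N\cup\{0\})^t$ containing $0$. We order labels lexicographically, which is a well-ordering.

\begin{defn}
Let $G$ be a subgroup of $UT_r(R)$. A \emph{family of type $\cL$ on $S$} is a family of maps $g_a\colon S\to G$, $a\in\cL$, such that $g_0=1$ and $g_a^{-1}g_c\in P_j(S)$ whenever $a$ and $c$ agree in their first $j$ coordinates, $0\le j\le t$.
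\end{defn}

Suppose $z=\max\cL\ne0$. For $a\in\cL\setminus\{z\}$, let $j(a)\le t-1$ be the number of initial coordinates in which $a$ agrees with $z$. Put $a'=a$ if $j(a)=t-1$. Otherwise put
\[
a'=(a_1,\dots,a_{j(a)+1},\nu_a,0,\dots,0),
\]
where the $\nu_a$ are distinct integers, chosen by a fixed rule, that exceed all coordinates occurring in $\cL$. Let $\cL^*=\{a,a':a\in\cL\setminus\{z\}\}$.

Since $a_{j(a)+1}<z_{j(a)+1}$, we have $\max\cL^*<z$. Hence repeating this operation leads to $\{0\}$ after a finite number $s(\cL)$ of steps.

\begin{lem}\label{red}
Let $(g_a)$ be a family of type $\cL\neq\{0\}$ on $S$, and let $m\in\Z^D$. The formulas
\[
g^m_a(n)=g_a(n),\qquad g^m_{a'}(n)=g_z(n)g_z(n+m)^{-1}g_a(n+m)\qquad(a\ne z)
\]
define a family of type $\cL^*$ on $S_m$.
\end{lem}
\begin{proof}
Apply \eqref{deriv} to $u=g_z^{-1}g_a\in P_{j(a)}(S)$. It gives $g_a^{-1}g^m_{a'}\in P_{j(a)+1}(S_m)$. In particular the two formulas agree when $a'=a$.

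Suppose that two distinct labels of $\cL^*$ agree in their first $i$ coordinates. If one of them is a new label $a'$, then $i\le j(a)+1$ by the choice of $\nu_a$. Replacing $a'$ by $a$ therefore changes neither the first $i$ coordinates nor the coset $g^m_{a'}P_i(S_m)$. This reduces the required condition to the one for $\cL$.
\end{proof}

From now on $G$ acts on functions through measure preserving transformations of $X$. Given functions $f_a$, put $f_a^*=f_a$ and $f_{a'}^*=\bar f_a$ for $a\ne z$; when $a'=a$, take the product of the two. For $n\in S$ let
\[
x_n=g_z(n)^{-1}\prod_{a\ne z}g_a(n)f_a .
\]
Then $\int\prod_{a\in\cL}g_a(n)f_a\,d\mu=\int f_zx_n\,d\mu$. Applying $g_z(n)$ under the integral also gives
\begin{equation}\label{inner}
\langle x_n,x_{n+m}\rangle=\int\prod_{c\in\cL^*}g_c^m(n)f_c^*\,d\mu\qquad(n\in S_m).
\end{equation}

\subsection{Comparison with averages along integers}
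The next estimate extends \cite[Proposition 4.1]{Sun} to all locally polynomial families.

\begin{prop}\label{control}
Let $(g_a)$ be a family of type $\cL$ on $S$, let $|f_a|\le1$, and let $s=s(\cL)+1$. For every $v$ supported in $S\cap[N]^D$,
\[
\Bigl|\E_{n\in[N]^D}v(n)\int\prod_{a\in\cL}g_a(n)f_a\,d\mu\Bigr|\ll_{D,s}\|v\|_{U^s}.
\]
\end{prop}
\begin{proof}
We induct on $s$. The case $\cL=\{0\}$ is clear. Otherwise, by the Cauchy--Schwarz inequality, the square of the left hand side is at most
\[
\|\E_{n\in[N]^D}v(n)x_n\|_2^2=N^{-D}\sum_m\E_{n\in[N]^D}\Delta_mv(n)\langle x_n,x_{n+m}\rangle .
\]
The function $\Delta_mv$ is supported in $S_m\cap[N]^D$. By \eqref{inner}, Lemma \ref{red} and the induction hypothesis, the last expression is $\ll N^{-D}\sum_m\|\Delta_mv\|_{U^{s-1}}$. By \eqref{holder}, this is $\ll\|v\|_{U^s}^2$.
\end{proof}

We now return to the iterates \eqref{gi}. Suppose that $T_1,\dots,T_\ell$ generate a nilpotent group. This group is a quotient of a finitely generated free nilpotent group $G$, and $G$ embeds in some $UT_r(\Z)$. We regard the $g_i$ as maps into $G$.

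For $\gamma\in G$ and $x\in\Z$ we have $\gamma^x=\sum_{e<r}\binom xe(\gamma-1)^e$, so the matrix entries of the $g_i$ are generalized polynomials. By Lemma \ref{cells}, there is a finite partition into GP sets on each of which $(1,g_1,\dots,g_k)$ is a family of type $\{(i,0,\dots,0):0\le i\le k\}$. We call these sets \emph{cells}.

Fix a GP set $E$ and functions $|f_i|\le1$, and put
\[
\mathbf f(n)=\one_E(n)\,g_1(n)f_1\cdot\ldots\cdot g_k(n)f_k .
\]

\begin{prop}\label{compare}
The norm $\|\E_{n\in[N]^D}(\Lambda_{w,b}(n)-1)\mathbf f(Wn+b)\|_{L^1(\mu)}$ is negligible.
\end{prop}
\begin{proof}
We may assume that $E$ lies in one cell. Take $\psi^\pm$ for $E$ and $\varepsilon$ from Lemma \ref{gp}(2). Replacing $\one_E$ by $\psi^-$ changes the norm by at most
\[
\E_{n\in[N]^D}(\Lambda_{w,b}(n)+1)(\psi^+-\psi^-)(Wn+b).
\]
By Proposition \ref{twist} with $s=1$, this is at most $2\varepsilon$ plus a negligible term.

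The maps $n\mapsto g_i(Wn+b)$ form a family of the same type on $\{n:Wn+b\in E\}$, and this set contains the support of $v(n)=v_{w,b}(n)\psi^-(Wn+b)$. Taking the supremum over $|f_0|\le1$ in Proposition \ref{control} bounds the modified norm by a constant times $\|v\|_{U^s}$. This is negligible by Proposition \ref{twist}. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}
We need convergence along integers. For $D=1$ this is the theorem of Liu \cite{Liu}. We include a proof for all $D$, using the same mechanism, which goes back to Walsh \cite{W} and Tao \cite{Tao}.

\begin{prop}\label{integers}
Let $R$ be any commutative ring, and let $G\subset UT_r(R)$ act on any probability space. Let $(g_a)$ be a family of type $\cL$ on $S$, and let $\psi$ be a basic nilsequence that vanishes outside $S$. For bounded functions $f_a$, the averages $\E_{n\in[N]^D}\psi(n)\prod_{a\in\cL}g_a(n)f_a$ converge in $L^2$.
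\end{prop}
\begin{proof}
We induct on $s(\cL)$. If $\cL=\{0\}$, the claim is that $\psi$ has a mean. Otherwise, assume that $\psi(n)=F(\tau^ny)$ and that $F$ and all $f_a$ are bounded by $1$. Fix $f_a$ for $a\ne z$, and let $B_Nf$ be the average with $f_z=f$. The $B_N$ are contractions of $L^2$. Let $V$ be the closed subspace of those $f$ for which $B_Nf$ converges. It suffices to show that $B_Nf\to0$ whenever $f\perp V$, since then $V^\perp\subset V$.

Suppose that this fails for some $f\perp V$. Then $B_Nf\not\to0$ in $L^1$, because $f$ can be approximated in $L^2$ by bounded functions. So along a subsequence there are $|h_N|\le1$ with $\langle B_Nf,h_N\rangle\ge\varepsilon>0$. Passing to a further subsequence, the functions
\[
B_N^*h_N=\E_{m\in[N]^D}\overline{\psi(m)}\,g_z(m)^{-1}\Bigl(h_N\prod_{a\ne z}g_a(m)\bar f_a\Bigr)
\]
converge weakly to some $u$ with $\langle f,u\rangle\ge\varepsilon$. We obtain a contradiction by showing that $u\in V$.

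Fix $L$. For each $n\in[L]^D$, shift the variable $m$ by $n$ in the last formula. This gives $B_LB_N^*h_N=\E_{m\in[N]^D}B_L^{N,m}+O(L/N)$, where
\[
B_L^{N,m}=\E_{n\in[L]^D}\Delta_m\psi(n)\prod_{c\in\cL^*}g_c^m(n)f_c^N .
\]
Here $f_c^N=f_c^*$, except that $f^N_{0'}=h_Nf^*_{0'}$. Consider the points
\[
\xi^{N,m}=\bigl(\|B_L^{N,m}-B_{L'}^{N,m}\|_2\bigr)_{L,L'}\in[0,2]^{\N\times\N},
\]
and let $K$ be the closure of the set of these points in the product topology.

\textbf{Claim.} Every $\xi\in K$ satisfies $\xi_{L,L'}\to0$ as $L,L'\to\infty$.

Write $\xi=\lim_i\xi^{N_i,m_i}$ and take a nonprincipal ultrafilter on the indices $i$. The ultrapower of $G$ is a group of unitriangular matrices over the ultrapower of $R$. It acts on the ultrapower of $X$, preserving Loeb measure. Let $S'$ be the set of $n$ that lie in $S_{m_i}$ for almost all $i$. Each degree condition involves finitely many points at a time, so the ultralimits of the $g_c^{m_i}$ form a family of type $\cL^*$ on $S'$.

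The weights $\Delta_{m_i}\psi$ have ultralimit $F(\tau^ny)\overline{F(\tau^ny')}$, where $y'$ is the ultralimit of $\tau^{m_i}y$ in the compact nilmanifold. This is a basic nilsequence vanishing outside $S'$. With the ultralimits of the functions $f_c^{N_i}$, we obtain a sequence of averages of type $\cL^*$ whose mutual distances in $L^2$ are the numbers $\xi_{L,L'}$. The induction hypothesis proves the claim.

Pass to a subsequence along which the distribution of $\xi^{N,m}$, $m\in[N]^D$, converges weakly to a probability measure $\sigma$ on $K$. By weak lower semicontinuity of the norm,
\[
\|B_Lu-B_{L'}u\|_2\le\int_K\xi_{L,L'}\,d\sigma(\xi).
\]
The right hand side tends to $0$ by the claim and dominated convergence. Thus $u\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Suppose first that the group is nilpotent, and let $\mathbf f$ be as above. For all $W$ and $b$, the limit
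\[
L_{W,b}=\lim_{N\to\infty}\E_{n\in[N]^D}\mathbf f(Wn+b)
\]
exists in $L^2$. Indeed, we may assume that $E$ lies in a cell. We then replace $\one_E$ by $\psi^-$, with an asymptotic error of at most $\varepsilon$, and apply Proposition \ref{integers}.

Let $A_N=\E_{p\in(\PP\cap[N])^D}\mathbf f(p)$. The prime number theorem gives
\[
\sum_{p\le N}\Bigl|\frac1{\pi(N)}-\frac{\log p}N\Bigr|\to0 .
\]
Splitting into residue classes, we get for fixed $w$
\[
A_N=\E_b\,\E_{n\in[\fl{N/W}]^D}\Lambda_{w,b}(n)\mathbf f(Wn+b)+o(1).
\]
By Proposition \ref{compare}, $\limsup_N\|A_N-\E_bL_{W,b}\|_1\to0$ as $w\to\infty$. Hence $(A_N)$ is Cauchy in $L^1$. It is uniformly bounded, so it converges in $L^2$, and
\begin{equation}\label{limit}
\lim_{N\to\infty}\E_{p\in(\PP\cap[N])^D}\mathbf f(p)=\lim_{w\to\infty}\E_bL_{W,b}.
\end{equation}

In general, let $G_0$ be a normal nilpotent subgroup of finite index $M$, so that $T_j^M\in G_0$ for all $j$. Partition $\Z^D$ into GP sets $E$ on which all $q_{ij}$ are constant modulo $M$. On such a set, $T_j^{q_{ij}}$ is $(T_j^M)^{\fl{q_{ij}/M}}$ times a constant. Moving the constants to the right by conjugation gives $g_i(n)=\tilde g_i(n)\gamma_i$, where $\tilde g_i$ has the form \eqref{gi} with transformations in $G_0$. Apply the nilpotent case to $E$, the $\tilde g_i$ and the functions $\gamma_if_i$.
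\end{proof}

\subsection{Proof of Theorem \ref{rec}}
Let $c(n)$ denote the integral in Theorem \ref{rec}. Leibman \cite{L1} proved that if the group is nilpotent, $D=1$, and the $q_{ij}$ are ordinary polynomials vanishing at $0$, then $c(n)>0$ for some $n\in\N$. As in \cite{BHMP}, compactness makes this uniform.

\begin{lem}\label{unif}
Fix $k,\ell,d$, $\delta>0$ and a nilpotency class. There are $J\ge d$ and $c_0>0$ with the following property. Suppose that $T_1,\dots,T_\ell$ generate a group of at most that class, that the $q_{ij}$ are integer-valued polynomials on $\Z$ of degree at most $d$ vanishing at $0$, and that $\mu(A)\ge\delta$. Then $c(x)\ge c_0$ for some $x\in[J]$.
\end{lem}
\begin{proof}
We can write $T_j^{q_{ij}(x)}=\prod_{e=1}^dS_{ije}^{\binom xe}$, where each $S_{ije}$ is a power of $T_j$. So it suffices to consider these fixed polynomial sequences in the free nilpotent group $G$ on the symbols $S_{ije}$. An action of $G$ together with a set $A$ determines a shift invariant measure on $\{0,1\}^G$, under which $A$ corresponds to a fixed cylinder set. A weak limit of counterexamples with $J\to\infty$ and $c_0\to0$ would give this cylinder measure at least $\delta$ and satisfy $c(x)=0$ for all $x\in\N$. This contradicts Leibman's theorem.
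\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
The limit exists by Theorem \ref{conv}. Let $d$ be as in Definition \ref{centered}, and take $J$ and $c_0$ from Lemma \ref{unif} with $\delta=\mu(A)$. For $m\in E_J$, the polynomials in Definition \ref{centered} are integer-valued because $J\ge d$. Hence $\sum_{x\in[J]}c(xm)\ge c_0$, and so for every $W$
\[
J\sum_{n\in[JN]^D}c(Wn)\ge\sum_{m\in[N]^D}\sum_{x\in[J]}c(xWm)\ge c_0\,|\{m\in[N]^D:Wm\in E_J\}| .
\]

The set $E_J$ is defined by the vanishing of finitely many finite differences, so it is a GP set. It contains $W\cdot E_{WJ}$, so its relative density in $W\Z^D$ is positive for every $W$. By Lemma \ref{gp}(1), these relative densities have a positive minimum. Therefore there is $c_1>0$, independent of $W$, with
\[
\liminf_{N\to\infty}\E_{n\in[N]^D}c(Wn)\ge c_1 .
\]

Let $\vec1=(1,\dots,1)$. Apply Proposition \ref{compare} to the generalized polynomials $q_{ij}(n-\vec1)$ with $b=\vec1$. For a sufficiently large fixed $w$, we obtain
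\[
\liminf_{N\to\infty}\E_{n\in[N]^D}\Lambda_{w,\vec1}(n)c(Wn)\ge c_1/2 .
\]
As $c\ge0$, the prime number theorem gives the assertion for $\PP-1$. For $\PP+1$, use $q_{ij}(n+\vec1)$ and $b=(W-1)\vec1$.
\end{proof}

\begin{lem}\label{adm}
Every finite family of admissible generalized polynomials is centered.
\end{lem}
\begin{proof}
List the steps $u_1,u_2,\dots$ in a construction of the family. Each step is a constant, a coordinate function, or a sum, product or integer part of earlier steps. Fix $0<\eta<1/2$ smaller than all the numbers $\kappa$ and $1-\kappa$ that occur. We prove the following by induction on $i$.

There is $d_i$ such that for every $J$ there is $L$ with this property: each $m\in\Z^D$ has a multiple $m'=lm$, $l\in[L]$, for which
\[
u_j(xm')=Q_j(x)\qquad(x\in[J],\ j\le i),
\]
where the $Q_j$ are real polynomials of degree at most $d_i$. Moreover, $Q_j(0)=0$ if $u_j$ is a coordinate function, and $Q_j=u_j$ if $u_j$ is a constant. The values at $0$ add and multiply with the $u_j$. Finally, a step $\fl{u_j}$ receives at $0$ the value $\fl{Q_j(0)+\theta}$ for some $|\theta|<\eta$.

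Passing from $m'$ to a further multiple rescales the $Q_j$ and keeps their values at $0$. So the only step that needs proof is $u_{i+1}=\fl{u_j}$. Put $d=d_i$ and $J'=(2J)^{d+1}$. Apply Lemma \ref{unif} to the circle rotations by $\beta_1,\dots,\beta_d$, the iterates $x,\dots,x^d$ and a short arc. It shows that all $\beta_el^e$ can be made close to integers with $l$ bounded independently of the $\beta_e$. Thus there is $L'$ such that every real polynomial $Q$ of degree at most $d$ satisfies, for some $l\in[L']$,
\[
Q(lx)=Q(0)+\tilde Q(x)+\theta(x),
\]
where $\tilde Q\in\Z[x]$ and $\theta\in\R[x]$ have degree at most $d$ and vanish at $0$, and $|\theta|<\eta$ on $[0,J']$.

Use the induction hypothesis with $L'J'$ in place of $J$, and take $Q=Q_j$. On $[1,J']$ the function $Q(0)+\theta(x)$ can take at most one integer value, so its integer part has at most $d$ discontinuities. That integer part is therefore constant on one of the $d+1$ disjoint intervals $[l',l'J]$ with $l'=(2J)^e$, $0\le e\le d$. The multiple $ll'm'$ then has the required property.

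By the choice of $\eta$, each admissible step receives the value $0$ at $0$. Hence every $m$ has a multiple $lm\in E_J$ with $l\in[L]$, and so $\dens(E_J)\ge L^{-D-1}$.
\end{proof}

\section{Recurrence for a Single Transformation}
In this section $D=1$ and $G=UT_2(\Z)\cong\Z$ acts by powers of $T$. We write $G$ additively. Thus $t=d+1$, and $P_j(S)$ consists of the functions of degree at most $d-j$ on $S$. In particular, $P_{t-2}(S)$ consists of those of degree at most $1$.

\subsection{Linear and curved parts}
We say that an integer-valued generalized polynomial $u$ is \emph{spread} on a GP set $S$ if $\dens(S\cap\{u=c\})=0$ for every $c\in\Z$.

\begin{lem}\label{dich}
Let $u$ be an integer-valued generalized polynomial on $\Z$.
\begin{enumerate}
\item There is a GP set on which $u$ takes finitely many values, and on whose complement $u$ is spread.
\item There is a GP set $C$, the \emph{curved part} of $u$, with the following properties.
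\begin{enumerate}
\item The complement of $C$ splits into finitely many GP sets, on each of which $u$ has degree at most $1$ and $u(n)-\lambda n$ is bounded for some $\lambda\in\R$.
\item For every integer-valued generalized polynomial $v$ there are GP sets $\Omega(m)$ such that $n\mapsto u(n)+v(n+m)$ is spread on $C\setminus\Omega(m)$, and $\E_{|m|\le M}\dens(\Omega(m))\to0$ as $M\to\infty$.
\item If $S$ is a GP set and $\deg_Su\le1$, then $\dens(S\cap C)=0$.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
Using $\fl x=x-\{x\}$ repeatedly, write $u(n)=\sum_ju_j(n)n^j$, a finite sum in which the $u_j$ are bounded generalized polynomials.

(1) Take the set where $u_j=0$ for all $j\ge1$. There $u$ is bounded. On the complement, discard the $n$ with $0<|u_j(n)|\le\eta$ for some $j$. Along the remaining $n$ we have $|u(n)|\to\infty$. By Lemma \ref{gp}(3), the density of the discarded set tends to $0$ with $\eta$.

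(2) Let $\rho$ be the distribution of $u_1$. Let $\Z\setminus C$ be the set where $u_j=0$ for all $j\ge2$ and $u_1$ is one of the finitely many atoms of $\rho$. Split it so that on each piece $u_1$ is a constant $\lambda$ and $u_0$ lies in an interval of length $1/3$. On such a piece $u(n)=\lambda n+u_0(n)$. The second differences of $u$ there are integers of absolute value less than $1$, which proves (a).

For (b), write $v(n)=\sum_jv_j(n)n^j$ in the same way, and let $K$ bound all $|u_j|$ and $|v_j|$. Then $u(n)+v(n+m)$ has an expansion in which the coefficient of $n^i$ is
\[
u_i(n)+\sum_{j\ge i}\binom jim^{j-i}v_j(n+m).
\]
Let $\Omega(m)$ be the set of $n\in C$ at which these coefficients vanish for all $i\ge1$. By the proof of (1), $u(n)+v(n+m)$ is spread on $C\setminus\Omega(m)$. To estimate the density, let $m\ne0$ and $n\in\Omega(m)$.

Suppose first that $v_e(n+m)\ne0$ for some $e\ge2$, and take the largest such $e$. The vanishing of the coefficient with $i=e-1$ gives $0<|v_e(n+m)|\le K/|m|$. By Lemma \ref{gp}(3), the density of these $n$ tends to $0$ as $|m|\to\infty$.

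Otherwise $u_j(n)=0$ for all $j\ge2$, and $u_1(n)=-v_1(n+m)$. Since $n\in C$, this value is not an atom of $\rho$. Partition $[-K,K]$ minus the atoms into finitely many intervals $I$ with $\rho(I)<\varepsilon$. The density of these $n$ is at most
\[
\sum_I\dens\{n:u_1(n)\in I,\ -v_1(n+m)\in I\}.
\]
By the uniformity in Lemma \ref{gp}(1), the average of this sum over $|m|\le M$ tends to $\sum_I\rho(I)\dens\{-v_1\in I\}\le\varepsilon$. This proves (b).

For (c), apply (b) with $v=-u$. The function $u(n)-u(n+m)$ is constant on $(S\cap C)_m$, so $\dens((S\cap C)_m)\le\dens(\Omega(m))$. Averaging over $m$ gives $\dens(S\cap C)^2=0$.
\end{proof}

\subsection{Proof of Theorem \ref{char}}
Here $T$ is ergodic. We begin with the linear case.

\begin{lem}\label{linear}
Let $S\subset\Z$, and let $q_0,\dots,q_k\colon S\to\Z$ have degree at most $1$ on $S$. Suppose that $|q_i(n)-\lambda_in|\le K$ on $S$, and that $\lambda_i\ne\lambda_0$ for $i\ge1$. If $|f_i|\le1$, then
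\[
\limsup_{N\to\infty}\Bigl|\E_{n\in[N]}\one_S(n)\int\prod_{i=0}^kT^{q_i(n)}f_i\,d\mu\Bigr|\ll\hk{f_0}_{k+1},
\]
with a constant depending only on $K$ and $\lambda_0,\dots,\lambda_k$.
\end{lem}
\begin{proof}
We induct on $k$, the case $k=0$ being clear. Put $x_n=\one_S(n)\prod_{i<k}T^{q_i(n)-q_k(n)}f_i$. If $S_m$ is nonempty, then $\partial_m(q_i-q_k)$ is a constant $c_i(m)$ on it, and
\[
\langle x_n,x_{n+m}\rangle=\one_{S_m}(n)\int\prod_{i<k}T^{q_i(n)}\bigl(f_i\cdot T^{c_i(m)}\bar f_i\bigr)\,d\mu .
\]
By induction, the upper limit of the absolute value of its average over $n$ is $\ll\hk{f_0\cdot T^{c_0(m)}\bar f_0}_k$. We have $|c_0(m)-(\lambda_0-\lambda_k)m|\le4K$, so $c_0$ grows linearly and takes each value a bounded number of times. By the Cauchy--Schwarz inequality, \eqref{vdc} and H\"older's inequality, the square of the quantity in the lemma is
\[
\ll\limsup_{M\to\infty}\E_{|c|\le M}\hk{f_0\cdot T^c\bar f_0}_k\le\hk{f_0}_{k+1}^2 .\qedhere
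\]
\end{proof}

\begin{prop}\label{pet}
Let $(q_a)_{a\in\cL}$ be integer-valued generalized polynomials forming a family of type $\cL$ on a GP set $S$. Suppose that $q_a$ is spread on $S$ for every $a\ne0$. If $|f_a|\le1$ and $\E(f_0|\cZ)=0$, then
\[
\lim_{N\to\infty}\E_{n\in[N]}\one_S(n)\int\prod_{a\in\cL}T^{q_a(n)}f_a\,d\mu=0 .
\]
\end{prop}
\begin{proof}
We use transfinite induction on $z=\max\cL$. We are free to split $S$ into finitely many GP sets and to discard those of density zero.

\textbf{Case that the first $t-2$ coordinates of $z$ vanish.} Then the same holds for all labels, so $\deg_Sq_a\le1$ for all $a$. By parts (a) and (c) of Lemma \ref{dich}(2), we may assume that $\dens(S)>0$ and that $q_a(n)-\lambda_an$ is bounded on $S$ for every $a$. Here $\lambda_0=0$, and $\lambda_a\ne0$ for $a\ne0$ because $q_a$ is spread. Lemma \ref{linear} gives the result.

From now on, one of the first $t-2$ coordinates of $z$ is nonzero. By Lemma \ref{dich}(2)(a), it suffices to treat the following two cases.

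\textbf{Case that $\deg_Sq_z\le1$.} Replace the label $z$ by $\tilde z=(0,\dots,0,\nu,0)$, where $\nu$ exceeds all coordinates occurring in $\cL$. Suppose that another label $a$ agrees with $\tilde z$ in its first $i$ coordinates. Then $i\le t-2$, and $a$ agrees with $0$ in these coordinates. So both $q_a$ and $q_z$ belong to $P_i(S)$. The relabeled family is therefore a family of the new type. Since $\tilde z<z$, the induction hypothesis applies.

\textbf{Case that $S$ lies in the curved part of $q_z$.} Let $x_n$ be as in \eqref{inner} for $n\in S$, and $x_n=0$ otherwise. The reduced family of Lemma \ref{red} consists of the $q_a$ with $a\ne z$ and the functions
\[
q^m_{a'}(n)=q_z(n)+(q_a-q_z)(n+m).
\]
By Lemma \ref{dich}(2)(b), there are GP sets $\Omega(m)$ with $\E_{|m|\le M}\dens(\Omega(m))\to0$ such that all the $q_{a'}^m$ are spread on $S_m\setminus\Omega(m)$. Moreover $j(0)\le t-3$, so $0'\ne0$ and $f_0^*=f_0$. As $\max\cL^*<z$, the induction hypothesis applies on $S_m\setminus\Omega(m)$. By \eqref{inner},
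\[
\limsup_{N\to\infty}|\E_{n\in[N]}\langle x_n,x_{n+m}\rangle|\le\dens(\Omega(m)).
\]
Now \eqref{vdc} gives $\E_{n\in[N]}x_n\to0$ in $L^2$. Integrating against $f_z$ completes the proof.
\end{proof}

\begin{cor}\label{charE}
Let $q_0,\dots,q_k$ be integer-valued generalized polynomials whose pairwise differences are spread on a GP set $E$. For bounded functions $f_i$, the limit
\[
\lim_{N\to\infty}\E_{p\in\PP\cap[N]}\one_E(p)\int\prod_{i=0}^kT^{q_i(p)}f_i\,d\mu
\]
does not change when any one of the $f_i$ is replaced by $\E(f_i|\cZ)$.
\end{cor}
\begin{proof}
By linearity and symmetry, it suffices to show that the limit is zero when $\E(f_0|\cZ)=0$. Subtracting $q_0$ from all iterates, we may assume $q_0=0$. By \eqref{limit}, it is enough to show that the corresponding average over the integers in $E\cap(W\Z+b)$ tends to zero for all $W$ and $b$. Intersect this set with each cell and apply Proposition \ref{pet}.
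\end{proof}

Theorem \ref{char} follows by taking $E=\Z$ and $q_0=0$. The limit there exists by Theorem \ref{conv}, and it is determined by its integrals against bounded functions $f_0$. \qed

\subsection{Proof of Theorem \ref{crit}}
We use the following result.

\begin{thm}[Mozes and Shah {\cite[Theorem 1.1]{MS}}]\label{MSthm}
Let $\Gamma$ be a discrete subgroup of a connected Lie group $H$. Let $\nu_j$ be probability measures on $H/\Gamma$ converging weakly to a probability measure $\nu$. Suppose that each $\nu_j$ is invariant and ergodic under a unipotent one-parameter subgroup. Then $\supp\nu$ is a single orbit of the stabilizer of $\nu$ in $H$. Moreover, let $x\in\supp\nu$, and let $\epsilon_j\to1$ in $H$ be such that $\epsilon_jx\in\supp\nu_j$ and the trajectory of $\epsilon_jx$ equidistributes for $\nu_j$. Then $\supp\nu_j\subset\epsilon_j\supp\nu$ for all large $j$.
\end{thm}

It implies that measurable recurrence in a nilmanifold follows from topological recurrence, uniformly over all translations. For polynomial recurrence in Weyl systems, the equivalence of the two notions was shown by Hern\'andez \cite{He}.

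\begin{prop}\label{open}
Let $Y=H/\Gamma$ be a nilmanifold, let $m_Y(B)>0$, and let $k\in\N$. There are a nonempty open set $U\subset Y$ and $c>0$ such that for all $h_0,\dots,h_k\in H$,
\[
\bigcap_{i=0}^kh_i^{-1}U\ne\emptyset\quad\Longrightarrow\quad m_Y\Bigl(\bigcap_{i=0}^kh_i^{-1}B\Bigr)\ge c .
\]
\end{prop}
\begin{proof}
Let $y_0$ be a Lebesgue density point of $B$. Let $Y_0$ be its connected component, with normalized Haar measure $m_0$. This is a nilmanifold of the identity component $H^\circ$.

If the proposition fails for all small balls about $y_0$, then there are $h_{ij}\in H$ and $y_j\in Y$ such that, as $j\to\infty$,
\[
h_{ij}y_j\to y_0\quad(0\le i\le k),\qquad m_Y\Bigl(\bigcap_ih_{ij}^{-1}B\Bigr)\to0 .
\]
Replacing $h_{ij}$ by $h_{ij}h_{0j}^{-1}$ and $y_j$ by $h_{0j}y_j$, we may assume $h_{0j}=1$. Then for large $j$ we have $y_j\in Y_0$, and each $h_{ij}$ preserves $Y_0$. Let $\nu_j$ be the image of $m_0$ under the map $y\mapsto(h_{ij}y)_i\in Y_0^{k+1}$. Thus $\nu_j(B^{k+1})\to0$. Passing to a subsequence, we may assume that $\nu_j\to\nu$ weakly.

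All coordinate marginals of $\nu_j$ and of $\nu$ equal $m_0$. Approximating $\one_B$ in $L^1(m_0)$ by continuous functions therefore shows that $\nu(B^{k+1})=\lim_j\nu_j(B^{k+1})=0$.

Choose a one-parameter subgroup $u(s)$ of $H^\circ$ that acts uniquely ergodically on $Y_0$ (see \cite{AGH}). The subgroup $(h_{ij}u(s)h_{ij}^{-1})_i$ of $(H^\circ)^{k+1}$ is unipotent, preserves $\nu_j$, and acts uniquely ergodically on $\supp\nu_j$. By Theorem \ref{MSthm}, $Z=\supp\nu$ is a closed orbit of a closed subgroup preserving $\nu$, and $\supp\nu_j\subset\epsilon_jZ$ with $\epsilon_j\to1$. Since $(h_{ij}y_j)_i\in\supp\nu_j$, the point $\mathbf y=(y_0,\dots,y_0)$ belongs to $Z$.

The orbit $Z$ is a submanifold on which $\nu$ has a smooth positive density. Each coordinate projection $Z\to Y_0$ is equivariant, so it has constant rank. It is onto, so it is a submersion by Sard's theorem. Hence $\mathbf y$ is a density point, within $Z$, of each of the $k+1$ preimages of $B$. It is then a density point of their intersection. This gives $\nu(B^{k+1})>0$, a contradiction.
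\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Put $q_0=0$. The Furstenberg Correspondence Principle gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) holds because some color class has positive upper Banach density.

For (3)$\Rightarrow$(4), take $y\in U$. Its orbit closure is minimal, so it is covered by finitely many sets $\tau^{-j}U$. Color $m\in\Z$ by one of these $j$ for which $\tau^{m+j}y\in U$. If the pattern starting at $m$ has color $j$, then $\tau^{m+j}y\in\bigcap_i\tau^{-q_i(p)}U$.

Now assume (4). The limit in (1) exists by Theorem \ref{conv}. By passing to the factor generated by $A$, and using the ergodic decomposition and Fatou's lemma, we may assume that $T$ is ergodic.

By Lemma \ref{dich}(1), there is a finite partition of $\Z$ into GP sets on each of which every $q_i-q_j$ is constant or spread. Call a piece \emph{good} if on it every $q_i-q_j$ is identically zero or spread. Let $M\in\N$ exceed the absolute values of all the constants that occur.

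Put $f=\E(\one_A|\cZ)$. On a good piece $S$, choose a set $I_S$ of indices representing the distinct functions among $q_0,\dots,q_k$. For $p\in S$,
\[
\mu\Bigl(\bigcap_{i=0}^kT^{-q_i(p)}A\Bigr)=\int\prod_{i\in I_S}T^{q_i(p)}\one_A\,d\mu .
\]
By Corollary \ref{charE}, we may replace $\one_A$ by $f$ on the right when averaging over the primes in $S$. Since $0\le f\le1$, restoring the repeated factors can only decrease the integral. So the limit in (1) is at least
\begin{equation}\label{lower}
\sum_{S\text{ good}}\ \lim_{N\to\infty}\E_{p\in\PP\cap[N]}\one_S(p)\int\prod_{i=0}^kT^{q_i(p)}f\,d\mu .
\end{equation}

Choose $\eta>0$ such that $A'=\{f>\eta\}$ has positive measure. The set $A'$ is $\cZ$-measurable, so it can be approximated by sets measurable with respect to nilsystem factors. Hence there are a nilsystem factor $(Y,\tau)$ and a set $B\subset Y$ of positive measure on which $\E(\one_{A'}|Y)>1-\frac1{2(k+1)}$. Conditioning on $Y$, we get for all integers $n_0,\dots,n_k$
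\[
\int\prod_{i=0}^kT^{n_i}f\,d\mu\ge\eta^{k+1}\mu\Bigl(\bigcap_iT^{-n_i}A'\Bigr)\ge\frac{\eta^{k+1}}2\,m_Y\Bigl(\bigcap_i\tau^{-n_i}B\Bigr).
\]

Take $U$ and $c$ for $B$ from Proposition \ref{open}. Apply (4) to the product of $Y$ with the rotation by $1$ on $\Z/M\Z$, and to the open set $U\times\{0\}$. We obtain many primes $p$ such that $\bigcap_i\tau^{-q_i(p)}U\ne\emptyset$ and $M$ divides every $q_i(p)$. By the choice of $M$, each such $p$ lies in a good piece. For each of them, the integral in \eqref{lower} is at least $c\eta^{k+1}/2$. Thus \eqref{lower} is positive, which proves (1).
\end{proof}

\section{Other Applications}
\subsection{Cubes along shifted primes}
In \cite[Theorem 5.2]{Sun}, recurrence for cubes is proved with the edges dilated by a factor $W_N\to\infty$, and it is left open there whether this factor can be omitted. Theorem \ref{rec} with $D=k$ and the admissible iterates $\omega\cdot n$ shows that it can.

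\begin{cor}
Let $\mathcal P$ be $\PP-1$ or $\PP+1$. For every system and every $A$ with $\mu(A)>0$,
\[
\lim_{N\to\infty}\frac1{\pi(N)^k}\sum_{n\in(\mathcal P\cap[N])^k}\mu\Bigl(\bigcap_{\omega\in\{0,1\}^k}T^{-\omega\cdot n}A\Bigr)>0 .
\]
\end{cor}

\subsection{Beatty sequences along primes}
An example in \cite[Remark 1.4]{Sun} shows that $\fl{\sqrt2\,p}$ fails to be recurrent. We determine exactly when this happens for an irrational Beatty sequence.

\begin{cor}
Let $\alpha$ be irrational, $\beta\in\R$, $k\in\N$ and $q(n)=\fl{\alpha n+\beta}$. The family $q,2q,\dots,kq$ satisfies the conditions of Theorem \ref{crit} if and only if $\beta+\alpha$ or $\beta-\alpha$ belongs to $[0,1]$.
\end{cor}
\begin{proof}
Suppose $\gamma=\beta\pm\alpha\in[0,1]$, so that $q(p)=\fl{\alpha(p\mp1)+\gamma}$. The family $i\fl{\alpha n+\gamma}$, $1\le i\le k$, is centered. To see this, take $m$ with $\{m\alpha\}$ close to $0$ if $\gamma<1$, and close to $1$ if $\gamma=1$. Theorem \ref{rec} now gives (1).

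Conversely, suppose that the compact interval $I=\{x:\beta-\alpha x\in[0,1]\}$ contains neither $1$ nor $-1$. Choose $\varepsilon>0$ such that the same is true of its $\varepsilon$-neighborhood $I'$. Let $M\ge2$ be a multiple of every nonzero integer in $I'$. We have $q(p)/\alpha\in p+I$. So if $q(p)/\alpha$ is within $\varepsilon$ of $M\Z$, then $M$ divides $p+x$ for some integer $x\in I'$, and $p$ is not coprime to $M$. This happens for only finitely many primes. Hence (4) fails for the rotation by $1/\alpha$ on $\R/M\Z$ and an arc of length $\varepsilon$.
\end{proof}

\end{document}
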